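# Variance vs. windows for linear extensions, and the width that forces uniformly ordered $k$-tuples

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Kahn–Saks Conjecture, recently proved by Aires, says that a wide poset has two elements whose order in a random linear extension is nearly uniform. We determine how wide an $n$-element poset must be to contain, for every fixed $k$, some $k$ elements whose order is nearly uniform. Width $g(n)\sqrt n$ suffices if and only if $g$ grows faster than every power of $\log n$. The best previous sufficient condition was width $\omega(n^{2/3})$. Our result answers a question of Aires, and shows that the condition $\omega(\sqrt n)$ predicted by Aires and Kahn is not quite enough. The proof rests on a covariance inequality for antichains in the order polytope, whose one-element case proves another conjecture of Aires and Kahn.

## 1. Introduction

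This paper proves two matching statements about width, Theorems 1.3 and 1.4, and a variance inequality, Theorem 1.6. We first describe the problems they settle. Notation is collected at the end of the section.

Let $P$ be an $n$-element poset of width $w(P)$, and let $\prec$ be a uniformly random linear extension. Define $\delta_k(P)$ to be the largest $\delta$ such that some $k$ elements appear under $\prec$ in each of their $k!$ orders with probability at least $\delta$. We are interested in conditions implying

$$\delta_k(P)\to 1/k!. \tag{1}$$

The number $\delta_2$ is the classical balance constant, the subject of the 1/3–2/3 Conjecture. (That conjecture remains open, and we make no progress on it; see [2] for its status.) Kahn and Saks [9] conjectured in 1984 that $w(P)\to\infty$ implies (1) for $k=2$. Komlós [12] proved $\delta_2\to1/2$ when $P$ has $\Omega(n)$ minimal elements, and Aires and Kahn [3] proved (1) for every $k$ when $w(P)=\Omega(n)$. In [4] they used the variance of positions in $\prec$ to treat bounded width, and showed that the Kahn–Saks Conjecture is equivalent to its analogue for the range. The conjecture was then proved by Aires [1].

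For $k\ge3$ large width is not enough, and the question becomes how large the width must be in terms of $n$. Aires and Kahn [3, Theorem 1.7 and end of Section 2] predicted the following answer.

**Conjecture 1.1.** *If $w(P)/\sqrt n\to\infty$, then (1) holds for every fixed $k$.*

Aires [1] proved (1) for $w(P)=\omega(n^{2/3})$, and showed that it can fail for width $n^{1/2-\varepsilon}$. His proof finds the $k$ elements inside a given large antichain, and he showed that $2/3$ is the best exponent for that local statement. He asked whether one can do better by looking elsewhere in the poset.

**Question 1.2** ([1, Question 1]). *Is there an $\eta>0$ such that $w(P)=\omega(n^{2/3-\eta})$ implies (1) for $k=3$?*

The answer is yes, for every $k$ and every $\eta<1/6$.

**Theorem 1.3.** *For all $k\ge 2$ and $\varepsilon>0$ there is a $C$ such that every poset with $n\geq3$ elements and $w(P)\ge\sqrt n\,(\log n)^C$ has $\delta_k(P)>1/k!-\varepsilon$.*

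The logarithmic factor is really needed, and no fixed power of it serves for all $k$. In particular Conjecture 1.1 is false.

**Theorem 1.4.** *For every $C$ there is a $k$ such that, for all large $n$, some $n$-element poset has $w(P)\ge\sqrt n\,(\log n)^C$ and $\delta_k(P)\le 1/(2\cdot k!)$.*

Together these identify the threshold.

**Corollary 1.5.** *Let $1\le g(n)\le\sqrt n$. The condition $w(P)\ge g(n)\sqrt n$ implies (1), as $n\to\infty$, for every fixed $k$ if and only if $\log g(n)/\log\log n\to\infty$.*

As in [4], the route to balance is through variance. Let $F$ be uniform in the *order polytope*

$$\mathcal O(P)=\{\xi\in[0,1]^P:\ \xi_x\le\xi_y\text{ whenever }x<y\},$$

so that the order of the coordinates of $F$ has the law of $\prec$. Put

$$Q(x)=\max_{y<x}F(y),\qquad R(x)=\min_{y>x}F(y),\qquad \operatorname{Win}(x)=\mathbb E[R(x)-Q(x)],$$

where an empty maximum is $0$ and an empty minimum is $1$. Given the other coordinates, $F(x)$ is uniform in its *window* $[Q(x),R(x)]$. It is shown in [3, Theorem 2.9 and Section 3] that, for every $x$ and every antichain $A$,

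$$\operatorname{Var}F(x)\ge \operatorname{Win}(x)^2/12,\qquad \sum_{x\in A}\operatorname{Win}(x)\ge |A|^2/n. \tag{2}$$

In the other direction, Aires and Kahn [3, Conjecture 3.1] conjectured that $\operatorname{Var}F(x)=O(\operatorname{Win}(x))$. They noted that it was not even known whether small windows force small variance. We prove the conjecture for a whole antichain at once.

**Theorem 1.6.** *For every antichain $A$ of $P$ and all real $a_x$,*

$$\operatorname{Var}\Big(\sum_{x\in A}a_xF(x)\Big)\le\frac12\sum_{x\in A}a_x^2\operatorname{Win}(x).$$

*In particular, $\operatorname{Var}F(x)\le\operatorname{Win}(x)/2$ for every $x$.*

The middle element of a chain shows that this is best possible up to the constant.

**Outline.** Section 2 recalls some facts about log-concavity and proves Theorem 1.6. Section 3 relates the failure of (1) to a doubling property, and reduces Theorem 1.3 to a bound on a weighted sum of variances (Theorem 3.3). That bound is proved in Section 4, which is the heart of the paper. Section 5 gives the construction for Theorem 1.4.

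**Usage.** We write $H(x)=\mathbb EF(x)$, and $s(x)$ for the standard deviation of $F(x)$. For a random variable $X$, $\|X\|=(\mathbb EX^2)^{1/2}$. Distances and diameters in $P$ refer to the metric

$$\ell(x,y)=\|F(x)-F(y)\|.$$

The chain with $a$ elements is $C_a$. The poset $P+P'$ is the disjoint union, and $P\oplus P'$ places all of $P$ below all of $P'$. Vectors are compared coordinatewise, $\wedge$ and $\vee$ are coordinatewise minimum and maximum, and $\xi_S$ is the restriction of $\xi$ to $S$. Logarithms are natural unless a base is shown.

## 2. Variance and Windows

Every nonzero linear function of a uniform point in a convex body has a log-concave density. We use the following standard properties of such variables; see [13, Section 5] and [3, Section 4].

**Proposition 2.1.** *There is an absolute constant $c>0$ such that every real $X$ with a log-concave density satisfies, for $t>0$:*

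(a) $\mathbb P(|X|>t\|X\|)\le 2e^{1-t}$;

(b) $\mathbb P(|X|\le t\|X\|)\le t/c$;

(c) $\mathbb P(X\ge\mathbb EX+c\sqrt{\operatorname{Var}X})\ge c$;

(d) *if $X\ge0$, then $\|X\|^2\le2(\mathbb EX)^2$.*

We also need the variance inequality of Brascamp and Lieb [6].

**Theorem 2.2.** *Let $e^{-U}$ be a probability density on an open convex set, with $U$ smooth and convex. Let $f$ be smooth and bounded, and let $\beta$ be a nonnegative function such that $(\partial_vf)^2\le\beta\,\partial_v^2U$ at every point and in every direction $v$. Then $\operatorname{Var}f\le\mathbb E\beta$.*

(The usual statement assumes a positive definite Hessian. This form follows by adding $\varepsilon|\xi|^2$ to $U$ and letting $\varepsilon\to0$.)

The uniform measure on $\mathcal O(P)$ has no curvature to offer Theorem 2.2. We create some by using logarithmic coordinates below the antichain and ordinary coordinates elsewhere. Logarithmic coordinates are a familiar device for convex corners; see e.g. [5].

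*Proof of Theorem 1.6.* Write $W(x)=R(x)-Q(x)$. We show that

$$\operatorname{Var}\Big(\sum_{x\in A}a_xF(x)\Big)\le\sum_{x\in A}a_x^2\,\mathbb E[F(x)W(x)]. \tag{3}$$

For the dual poset this is the same inequality with $1-F(x)$ in place of $F(x)$ on the right. Averaging the two gives the theorem.

Given the coordinates outside $A$, those in $A$ are independent and uniform in their windows. So the left side of (3) equals

$$\sum_{x\in A}a_x^2\,\mathbb EW(x)^2/12+\operatorname{Var}f,\qquad\text{where } f=\sum_{x\in A}a_x\big(Q(x)+W(x)/2\big). \tag{4}$$

Let $I$ be the set of elements strictly below some member of $A$. Use the coordinates $\log F(y)$ for $y\in I$, and $F(z)$ for $z\notin I\cup A$. Since $I$ is an ideal, every relation of $P\setminus A$ gives a convex constraint in these coordinates. Since $A$ is an antichain, nothing above a member of $A$ lies in $I$. Hence for $x\in A$ the function $R(x)$ is concave, and $Q(x)$ is log-convex or identically zero. Our coordinates therefore range over a convex set, with density $e^{-U}$, where

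$$U=-\sum_{y\in I}\log F(y)-\sum_{x\in A}\log W(x)+\text{const}.$$

We may treat $Q(x)$ and $R(x)$ as smooth. Indeed, replace them by $(\sum_{y<x}F(y)^p)^{1/p}$ and $(1+\sum_{z>x}F(z)^{-p})^{-1/p}$, which have the same convexity properties, restrict to the set where all the new $W(x)$ are positive, and let $p\to\infty$ at the end.

The first sum in $U$ is linear. Along any line we have $R''\le0$ and $Q''\ge (Q')^2/Q$. Omitting the argument $x$, we get

$$U''=\sum_{x\in A}\left(\frac{(W')^2}{W^2}+\frac{Q''-R''}{W}\right)\ge\sum_{x\in A}\left(\frac{(W')^2}{W^2}+\frac{(Q')^2}{QW}\right),$$

with the last term absent when $Q\equiv0$. Since $f'=\sum a_x(Q'+W'/2)$, Cauchy–Schwarz gives

$$(f')^2\le U''\sum_{x\in A}a_x^2\,(QW+W^2/4).$$

By Theorem 2.2, the expression in (4) is at most $\sum a_x^2\,\mathbb E[W(Q+W/3)]$. This proves (3), because the conditional mean of $F(x)$ is $Q+W/2$. ∎

The factor $F(x)$ in (3) lets us localize. Let $\mathcal F_t$ be the $\sigma$-field generated by the variables $\min\{F(y),t\}$, $y\in P$.

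**Corollary 2.3.** *For every antichain $A$, all real $a_x$, and $t\in[0,1)$,*

$$\mathbb E\operatorname{Var}\Big(\sum_{x\in A}a_xF(x)\,\Big|\,\mathcal F_t\Big)\le 2\sum_{x\in A}a_x^2\,\big(|H(x)-t|+s(x)\big)\operatorname{Win}(x).$$

*Proof.* Given $\mathcal F_t$, the coordinates exceeding $t$ are uniform in the order polytope of a filter, rescaled to $[t,1]$, and the others are known. By (3), the left side is at most $\sum a_x^2\,\mathbb E[|F(x)-t|\,W(x)]$.

By Stanley's transfer map [16], $F(x)-Q(x)$ is a coordinate of a uniform point of the chain polytope. Its mean is $\operatorname{Win}(x)/2$, so Proposition 2.1(d) gives

$$\|W(x)\|^2=3\|F(x)-Q(x)\|^2\le\tfrac32\operatorname{Win}(x)^2.$$

Now apply Cauchy–Schwarz. ∎

## 3. Doubling and Weighted Variance

The following extension of Komlós' selection theorem is due to Aires and Kahn [3, Theorem 8.1]. We use the formulation in [1, Section 3].

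**Theorem 3.1.** *For all $k$, $B$ and $\varepsilon>0$ there is an $m$ with the following property. Suppose $V_1,\dots,V_m$ are jointly distributed, $\mathbb EV_i^2\le1$, and $\mathbb P(|V_i-V_j|\le t)\le Bt$ for all $i\ne j$ and $t>0$. Then some $k$ of the $V_i$ take each of their $k!$ orders with probability at least $1/k!-\varepsilon$.*

The *doubling constant* $D(P)$ is the least $D$ such that every $X\subseteq P$ is a union of at most $D$ sets, each having at most half the diameter of $X$. Part (a) of the next statement is Aires' observation [1, Section 3].

**Proposition 3.2.**

(a) *If $\delta_k(P)\le1/k!-\varepsilon$, then $D(P)$ is bounded in terms of $k$ and $\varepsilon$.*

(b) *For every $D$ there is a $k$ such that $D(P)\le D$ implies $\delta_k(P)\le1/(2\cdot k!)$.*

*Proof.* (a) Let $X$ have diameter $r>0$, and let $x_1,\dots,x_m$ be a maximal subset of $X$ with pairwise distances greater than $r/4$. By Proposition 2.1(b), the variables $(F(x_i)-F(x_1))/r$ satisfy the hypotheses of Theorem 3.1 with $B=4/c$. So $m$ is bounded in terms of $k$ and $\varepsilon$. The balls of radius $r/4$ about the $x_i$ cover $X$.

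(b) Let $j$ be a large absolute constant and take $k>D^j$. A $k$-set of diameter $r$ contains distinct $x,y$ with $\ell(x,y)\le2^{-j}r$, and some $z$ with $\ell(x,z)\ge r/2$. By Chebyshev's inequality and Proposition 2.1(b),

$$\mathbb P(x\prec z\prec y)\le\mathbb P\big(|F(x)-F(y)|>2^{-j/2}r\big)+\mathbb P\big(|F(x)-F(z)|\le2^{-j/2}r\big)\le\tfrac1{12}.$$

So one of the $k!/6$ orders with $x\prec z\prec y$ has probability at most $1/(2\cdot k!)$. ∎

Our problem is thus to find the largest width compatible with a bounded doubling constant. The upper bound comes from the next theorem, proved in Section 4.

**Theorem 3.3.** *For every $D$ there is a $C$ such that, if $n\ge 3$ and $D(P)\le D$, then every antichain $A$ of $P$ satisfies*

$$\sum_{x\in A}\frac{\operatorname{Var}F(x)}{\operatorname{Win}(x)}\le(\log n)^C.$$

*Proof of Theorem 1.3 assuming Theorem 3.3.* Suppose $\delta_k(P)\le1/k!-\varepsilon$. Then $D(P)$ is bounded, by Proposition 3.2(a). For a largest antichain $A$, (2) gives

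$$\frac{w(P)^2}{n}\le\sum_{x\in A}\operatorname{Win}(x)\le12\sum_{x\in A}\frac{\operatorname{Var}F(x)}{\operatorname{Win}(x)}\le12(\log n)^C.$$

The theorem follows on enlarging $C$. ∎

## 4. Variance in Doubling Posets

To prove Theorem 3.3 we expose $F$ from the bottom up, approaching $x\in A$ in $O(\log n)$ stages. Doubling allows each stage to be summarized by a few coordinates, one of which must be correlated with $F(x)$. Corollary 2.3 limits how much of $A$ can be correlated with a single coordinate. Elements whose variance is much larger than that of $x$ cannot be summarized in this way, and Lemma 4.4 will let us condition on them instead.

We start with a coupling. For a convex body $K\subseteq\mathbb R^d$ and $\xi$ uniform in $K$, let $T_K:(0,1)^d\to K$ be the *Knothe map* [11]. The $i$th coordinate of $T_K(\omega)$ is the $\omega_i$-quantile of $\xi_i$, given that $\xi_1,\dots,\xi_{i-1}$ take the values already chosen. This map carries Lebesgue measure to the law of $\xi$. It is triangular, and its diagonal derivatives are positive with product $\operatorname{vol}K$.

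**Lemma 4.1.** *Suppose $K^-,K^+$ are convex bodies with $u\wedge v\in K^-$ and $u\vee v\in K^+$ for all $u\in K^-$, $v\in K^+$. Then $T_{K^-}\le T_{K^+}$.*

*Proof.* This is a standard argument; see [10]. Let $g_i^\pm$ be the densities of the first $i$ coordinates. The inequality

$$g_i^-(u)\,g_i^+(v)\le g_i^-(u\wedge v)\,g_i^+(u\vee v)$$

holds for $i=d$, and hence for all $i$ by the continuous Four Functions Theorem. Suppose the first $i-1$ coordinates chosen for $K^-$ are at most those chosen for $K^+$. The inequality then says that the two conditional laws of the $i$th coordinate are ordered in likelihood ratio. So their quantiles are ordered, and the lemma follows by induction. ∎

Call a convex body $K\subseteq\mathbb R^V$ a *difference polytope* if it is defined by inequalities $\xi_y-\xi_z\le c_{yz}$, with $y,z\in V\cup\{0\}$ and $\xi_0:=0$. Let $\widehat K\subseteq\mathbb R^{V\cup\{0\}}$ be defined by the same inequalities with $\xi_0$ free. The set $\widehat K$ is closed under $\wedge$, $\vee$, and adding a constant to all coordinates.

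In the next three lemmas $\xi$ is uniform in a difference polytope $K$. By the FKG inequality [8, 10], increasing functions of $\xi$ are positively correlated, and this remains true given any set of coordinates. For $S\subseteq V$ put

$$\langle x,y\rangle_S=\mathbb E\operatorname{Cov}(\xi_x,\xi_y\mid\xi_S).$$

**Lemma 4.2.** (a) *Let $m(\eta)=\mathbb E[\xi_x\mid\xi_S=\eta]$. If $a\ge0$ and $\eta'_y\ge\eta_y-a$ for all $y\in S$, then $m(\eta')\ge m(\eta)-a$. In particular, $m$ is increasing and $1$-Lipschitz in the supremum norm.*

(b) *If $S\subseteq S'$, then $0\le\langle x,y\rangle_{S'}\le\langle x,y\rangle_S$.*

*Proof.* For (a), apply Lemma 4.1 to the sections of $\widehat K$ at $(\xi_0,\xi_S)=(0,\eta)$ and at $(\xi_0,\xi_S)=(a,\eta'+a)$.

The first inequality in (b) is FKG. The difference $\langle x,y\rangle_S-\langle x,y\rangle_{S'}$ is the expected covariance, given $\xi_S$, of $\mathbb E[\xi_x\mid\xi_{S'}]$ and $\mathbb E[\xi_y\mid\xi_{S'}]$. It is nonnegative by (a) and FKG. ∎

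The next lemma uses a covariance comparison that goes back to Newman [14].

**Lemma 4.3.** *For $S,B\subseteq V$, $N\subseteq B$, and any map $\phi:B\to N$,*

$$\langle x,x\rangle_S-\langle x,x\rangle_{S\cup B}\le\sum_{v\in N}\langle x,v\rangle_S+\mathbb E\max_{y\in B}(\xi_y-\xi_{\phi(y)})^2.$$

*Proof.* We condition on $\xi_S$ throughout and average at the end. Put $m=\mathbb E[\xi_x\mid\xi_B]$ and $\tilde m=\mathbb E[\xi_x\mid\xi_N]$. We must bound

$$\operatorname{Var}m=\operatorname{Var}\tilde m+\mathbb E(m-\tilde m)^2.$$

By Lemma 4.2(a), both $\tilde m$ and $\sum_{v\in N}\xi_v-\tilde m$ are increasing. So FKG gives

$$\operatorname{Var}\tilde m\le\sum_{v\in N}\operatorname{Cov}(\tilde m,\xi_v)=\sum_{v\in N}\operatorname{Cov}(\xi_x,\xi_v).$$

Next extend $m$ to a function on $\mathbb R^B$ that is $1$-Lipschitz in the supremum norm. Its value at $(\xi_{\phi(y)})_{y\in B}$ is a function of $\xi_N$, and differs from $m(\xi_B)$ by at most $\max_y|\xi_y-\xi_{\phi(y)}|$. Since $\tilde m$ is the best $L^2$ approximation to $m$ by a function of $\xi_N$, the lemma follows. ∎

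Our last preparation says that a coordinate which can move relative to each of a few sets can move relative to their union. Centering at $x$ is Shepp's device [15], and averaging triangular maps is Knothe's [11].

**Lemma 4.4.** *Let $x\notin Y\subseteq V$ and $Y\cup\{0\}=Y_1\cup\dots\cup Y_q$. Let $r,\kappa>0$, and suppose that for each $i$ there is a $\theta_i$ such that both events*

$$\{\xi_y-\xi_x\ge\theta_i+r\ \ \forall y\in Y_i\},\qquad\{\xi_y-\xi_x\le\theta_i-r\ \ \forall y\in Y_i\}$$

*have probability at least $\kappa$. Then $\langle x,x\rangle_Y\ge(\kappa r/q)^2$.*

*Proof.* Use the coordinates $\zeta_y=\xi_y-\xi_x$ for $y\in (V\cup\{0\})\setminus\{x\}$. This identifies $K$ with the section of $\widehat K$ at $\xi_x=0$, which is closed under $\wedge$ and $\vee$. Let $K_i^+$ and $K_i^-$ be the parts of $K$ cut out by the two events, and set

$$T^\pm=\frac1q\sum_{i=1}^qT_{K_i^\pm}.$$

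By Lemma 4.1, $T_{K_i^+}\ge T_{K_i^-}$, and on $Y_i$ the difference is at least $2r$. So $T^+-T^-\ge 2r/q=:t$ on $Y\cup\{0\}$.

Both maps $T^\pm$ are triangular, have positive diagonal derivatives, and take values in $K$. By the inequality of arithmetic and geometric means, the product of the diagonal derivatives of either map is at least $\kappa\operatorname{vol}K$. Hence for uniform $\omega$, the density of $T^\pm(\omega)$ is at most $1/\kappa$ times the uniform density on $K$.

Let $m$ be as in Lemma 4.2(a) with $S=Y$, and put $G(\xi)=m(\xi_Y)-\xi_x$. Write $\xi^\pm$ for $T^\pm(\omega)$ in the original coordinates, and put $h=\xi^-_x-\xi^+_x$. Comparing the coordinates $\zeta_0$ gives $h\ge t$. Comparing the coordinates in $Y$ gives $\xi^+_y\ge\xi^-_y-(h-t)$ for $y\in Y$. So Lemma 4.2(a) yields $G(\xi^+)-G(\xi^-)\ge t$. Taking expectations,

$$t\le\frac2\kappa\,\mathbb E|G(\xi)|\le\frac2\kappa\,\langle x,x\rangle_Y^{1/2}.\qquad∎$$

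*Proof of Theorem 3.3.* Implied constants may depend on $D$, and we may assume that $n$ is large. Put $\lambda=3\log n$. By (2), every $s(x)$ lies between $1/(4n)$ and $1$, so $A$ splits into $O(\lambda)$ classes according to the dyadic size of $s(x)$. We may therefore assume that

$$\tau\le s(x)<2\tau\quad\text{for all }x\in A,\qquad\text{where }\tau=2^{-J}\text{ and }J=O(\lambda).$$

It suffices to prove

$$\sum_{x\in A}\frac1{\operatorname{Win}(x)}\le\lambda^{O(1)}\tau^{-2}. \tag{5}$$

We will twice use the following consequence of Proposition 2.1(a). For any family of at most $n$ pairs $(y,z)$, each with $\ell(y,z)\le\rho$,

$$\mathbb E\max\,(F(y)-F(z))^2=O(\lambda^2\rho^2). \tag{6}$$

Let $H^-(y)=\max\{0,H(y)-\lambda s(y)\}$ and $H^+(y)=H(y)+\lambda s(y)$. Let $\xi$ be $F$ conditioned on the event that $H^-(y)\le F(y)\le H^+(y)$ for all $y$. This event has probability $1-O(n^{-2})$, so the density of $\xi$ is at most twice that of $F$. Also $\xi$ is uniform in a difference polytope, and from now on the brackets $\langle\cdot,\cdot\rangle$ refer to it.

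For $t\in[0,1)$ define

$$I_t=\{y:H^-(y)<t\},\qquad B_t=\{y\in I_t:H^+(y)>t\}.$$

The coordinates of $\xi$ in $I_t\setminus B_t$ are always at most $t$, and those outside $I_t$ are always at least $t$. So relations between these two sets impose no further constraint, and

$$\xi_{I_t\setminus B_t}\text{ and }\xi_{P\setminus I_t}\text{ are independent given }\xi_{B_t}. \tag{7}$$

Since $\|F(y)-t\|\le(\lambda+1)s(y)$ for $y\in B_t$, we also have, for every $\sigma>0$,

$$\{y\in B_t:s(y)\le\sigma\}\text{ has diameter }O(\lambda\sigma). \tag{8}$$

For $x\in A$ and $0\le j\le J$ put $t_j(x)=2^{-j}\lfloor2^jH(x)\rfloor$, and let

$$Y(x)=\{y:\ s(y)>4\tau,\text{ and }y\in B_{t_j(x)}\text{ for some }j\}.$$

We will prove three assertions. First, there is a $C_1=C_1(D)$ such that

$$\langle x,x\rangle_{Y(x)}\ge\tau^2\lambda^{-2C_1}\qquad\text{for all }x\in A. \tag{9}$$

To state the other two, let $B'_t=\{y\in B_t:s(y)\le4\tau\}$. By (8) and doubling, we can choose $N_t\subseteq B'_t$ of size $\lambda^{O(1)}$ such that every member of $B'_t$ is within $\tau\lambda^{-C_1-2}$ of $N_t$. These sets do not depend on $x$.

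The second assertion is that, for some $\gamma\ge\tau^2\lambda^{-O(1)}$, every $x\in A$ has an index $j<J$ and an element $v\in N_{t_{j+1}(x)}$ with

$$\langle x,v\rangle_{I_{t_j(x)}}\ge\gamma. \tag{10}$$

The third is that, for any $j<J$, any $t$, and any $v$ with $s(v)\le4\tau$, the set $A'=\{x\in A:t_j(x)=t,\ \langle x,v\rangle_{I_t}\ge\gamma\}$ satisfies

$$\sum_{x\in A'}\frac1{\operatorname{Win}(x)}=O(2^{-j}\tau^2\gamma^{-2}). \tag{11}$$

These give (5). Indeed, for each $j$ there are $2^j\lambda^{O(1)}$ possibilities for the pair $(t_j(x),v)$ in (10), and we sum (11) over these possibilities and over $j$.

*Proof of (9).* For each $j$, and each of the $O(\lambda)$ relevant values $\sigma\in\{4\tau,8\tau,\dots\}$, consider the set

$$\{y\in B_{t_j(x)}:\sigma<s(y)\le2\sigma\}.$$

By (8) and doubling, it splits into $\lambda^{O(1)}$ parts of diameter at most $\sigma/\lambda^2$. Altogether this covers $Y(x)$ by $\lambda^{O(1)}$ parts.

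Take one part $Y_i$, with its value of $\sigma$, and choose $v\in Y_i$. The variable $F(v)-F(x)$ has mean $\theta_i=H(v)-H(x)$ and standard deviation at least $s(v)-s(x)\ge\sigma/2$. By Proposition 2.1(c), it exceeds $\theta_i+c\sigma/2$ with probability at least $c$, and likewise falls below $\theta_i-c\sigma/2$. By (6), with probability $1-o(1)$ we have $|F(y)-F(v)|\le c\sigma/4$ for all $y\in Y_i$.

Since $\sigma\ge4\tau$, the two events of Lemma 4.4, with $r=c\tau$, each have probability at least $c/2$ under the law of $\xi$. The same holds for the additional part $\{0\}$, because $s(x)\ge\tau$. Lemma 4.4 now gives (9).

*Proof of (10).* Fix $x$, write $t_j=t_j(x)$, and let $S_j=Y(x)\cup I_{t_j}$. These sets increase with $j$, and $S_0=Y(x)$. By Proposition 2.1(d), $H(x)\ge s(x)\ge\tau$. So $t_J>H^-(x)$, which means that $x\in S_J$. Therefore

$$\langle x,x\rangle_{Y(x)}=\sum_{j<J}\big(\langle x,x\rangle_{S_j}-\langle x,x\rangle_{S_{j+1}}\big).$$

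Let $t=t_{j+1}$. The set $S_j\cup B'_t$ contains $B_t$, and the rest of $S_{j+1}$ lies in $I_t\setminus B_t$. Moreover $x\notin I_t\setminus B_t$, since $H^+(x)>t$. So (7) gives

$$\langle x,x\rangle_{S_{j+1}}=\langle x,x\rangle_{S_j\cup B'_t}.$$

Apply Lemma 4.3 with $B=B'_t$ and $N=N_t$, and then use (6) and Lemma 4.2(b). We obtain

$$\langle x,x\rangle_{S_j}-\langle x,x\rangle_{S_{j+1}}\le\sum_{v\in N_t}\langle x,v\rangle_{I_{t_j}}+O(\tau^2\lambda^{-2C_1-2}).$$

The $J$ error terms add up to less than half the right side of (9). There are $\lambda^{O(1)}$ other terms in all, so one of them satisfies (10).

*Proof of (11).* Let $\Phi$ be the sum in (11), and put $f(\xi)=\sum_{x\in A'}\xi_x/\operatorname{Win}(x)$.

The variables $\min\{\xi_y,t\}$ are functions of $\xi_{I_t}$. So the best predictor of $f(F)$ from $\mathcal F_t$, evaluated at $\xi$, is a predictor of $f(\xi)$ from $\xi_{I_t}$. Also $|H(x)-t|+s(x)\le3\cdot2^{-j}$ for $x\in A'$. By Corollary 2.3,

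$$\mathbb E\operatorname{Var}(f(\xi)\mid\xi_{I_t})\le2\,\mathbb E\operatorname{Var}(f(F)\mid\mathcal F_t)=O(2^{-j}\Phi).$$

Since $\operatorname{Var}\xi_v=O(\tau^2)$, Cauchy–Schwarz gives

$$\gamma\Phi\le\mathbb E\operatorname{Cov}(f(\xi),\xi_v\mid\xi_{I_t})=O\big(\tau\sqrt{2^{-j}\Phi}\,\big),$$

which is (11).

This proves Theorem 3.3, and with it Theorem 1.3. ∎

## 5. Proof of Theorem 1.4

Like the examples in [1, Section 5], ours are built by repeatedly taking parallel sums and padding with chains. The new feature is a delay. The branch chosen at one level determines the padding at a later level, and the delays follow the $2$-adic valuation of the level.

Fix an integer $b\ge3$, on which implied constants may depend. For $i=2^\nu o$ with $o$ odd, put $i^*=i+2^{\nu+1}$. The map $i\mapsto i^*$ is injective. The nonnegative integers it misses are $0$ and the powers of $2$, which we call *idle*. Set $\kappa_j=2$ if $j$ is idle, and $\kappa_j=b$ otherwise.

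Given $N$, we define a poset $P_v$ for each word $v=v_1\cdots v_j$ over $\{1,\dots,b\}$ with $0\le j\le N$. If $j=N$, let $P_v=C_2$. If $j<N$, let $p$ be the size of $P_{v1}+\dots+P_{vb}$, and put

$$P_v=C_a\oplus(P_{v1}+\dots+P_{vb})\oplus C_{a'},\qquad a+p+a'=\kappa_jp,\qquad a=\begin{cases}p/2&\text{if $j$ is idle,}\\ v_i\,p/2&\text{if }j=i^*.\end{cases}$$

Both $a$ and $a'$ are integers and are at least $p/2$. The size $n_j$ of $P_v$ depends only on $j$, and $n_j=\kappa_jb\,n_{j+1}$.

Let $P=P_\emptyset$. There are $m=\log_2N+O(1)$ idle integers below $N$. We have $w(P)=b^N$ and $n=2b^{2N}(2/b)^m$, so

$$w(P)^2/n=\Theta\big((\log n)^{\log_2(b/2)}\big). \tag{12}$$

**Lemma 5.1.** *$D(P)$ is bounded in terms of $b$ alone.*

This implies Theorem 1.4. Choose $b$ with $\log_2(b/2)>2C$ and apply (12) and Proposition 3.2(b). To reach every large size, note that consecutive values of $N$ give sizes within a constant factor of each other, and that placing a chain on top of $P$ changes neither its width nor $\delta_k$.

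*Proof of Lemma 5.1.* Call $P_v$ a *$j$-block* if $v$ has length $j$. The *depth* $d(x)$ is the largest $j$ such that $x$ lies in a $j$-block, and the *word* of $x$ is the word of that block. Elements with the same word form a chain. Put

$$u_j=\prod_{i<j}\kappa_i^{-1},\qquad\beta_j=u_j^2/n_j.$$

The ratio $\beta_{j+1}/\beta_j$ is $b/2$ if $j$ is idle, and $1$ otherwise. Hence

$$\beta_j\text{ is nondecreasing},\qquad\beta_j=O(\beta_{\lfloor j/2\rfloor}),\qquad\sum_{i\ge j}\beta_i=O(u_j^2). \tag{13}$$

We first estimate heights and distances. The coordinates of a block $P_v$ lie in the random interval between the two chains of its parent block (in $[0,1]$ if $v=\emptyset$). Let $T_v$ be the length of this interval. Rescaling the interval to $[0,1]$ gives a uniform point $F^v$ of $\mathcal O(P_v)$, independent of all coordinates outside the block.

For $x$ in a child $P_{v'}$ of the $j$-block $P_v$, we have

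$$F^v(x)=L+T\,F^{v'}(x), \tag{14}$$

where $(L,T,1-L-T)$ is Dirichlet with parameters $(a,p+1,a')$ and is independent of $F^{v'}$. All three parameters are $\Theta(n_j)$, so

$$\mathbb EL=\frac a{n_j}+O(n_j^{-1}),\qquad\mathbb ET=\frac1{\kappa_j}+O(n_j^{-1}),\qquad\mathbb ET^2=\frac1{\kappa_j^2}+O(n_j^{-1}),$$

and $\operatorname{Var}(L+\theta T)=\Theta(1/n_j)$ uniformly for $\theta\in[0,1]$. Multiplying over levels gives $\mathbb ET_v=u_j(1+O(1/n_j))$, and both $\mathbb ET_v$ and $\|T_v\|$ are $\Theta(u_j)$. In particular, a $j$-block has diameter $O(u_j)$.

Take expectations in (14) and sum over levels. The errors total $O(\sum_{l<j}u_l/n_l)=O(u_j)$, because $u_l/n_l=b^l/n$. So for $x$ in the $j$-block $P_v$,

$$H(x)=h_j+\frac1{2b}\sum_{i:\ i^*<j}v_i\,u_{i^*}+O(u_j), \tag{15}$$

where $h_j$ depends only on $j$. Successive weights $u_{i^*}$ differ by a factor of at least $b$. Hence different choices of the letters $(v_i:i^*<j)$ give middle terms in (15) that differ by at least $u_j/2$.

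Next put $V_v(x)=\|T_v\|^2\operatorname{Var}F^v(x)$. By (14), $V_v(x)=\Theta(\beta_j)+V_{v'}(x)$ if $x\in P_{v'}$. If instead $d(x)=j$, then $F^v(x)$ is an order statistic of $n_j$ independent uniform variables, so $V_v(x)=O(\beta_j)$. Thus

$$V_v(x)=\Theta\Big(\sum_{j\le i<d(x)}\beta_i\Big)+O(\beta_{d(x)}), \tag{16}$$

with both terms nonnegative.

Incomparable elements $x,y$ lie in different children $P_{v'},P_{v''}$ of some block. Then $F(x)-F(y)=T_{v'}\,(F^{v'}(x)-F^{v''}(y))$, where the three variables on the right are independent. So

$$\ell(x,y)^2=\Theta\big((H(x)-H(y))^2\big)+V_{v'}(x)+V_{v''}(y). \tag{17}$$

For comparable $x,y$, Proposition 2.1(d) gives

$$\ell(x,y)\le\sqrt2\,|H(x)-H(y)|. \tag{18}$$

Now let $X\subseteq P$ have diameter $r>0$, and let $\varepsilon$ be a small constant. We will divide $X$ into parts of diameter $O(\varepsilon r)$, with the number of parts bounded in terms of $b$ and $\varepsilon$. The implied constant will not depend on $\varepsilon$, so this proves the lemma.

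The values of $H$ on $X$ lie in an interval of length $r$. We cut it into $O(1/\varepsilon)$ pieces of length at most $\varepsilon r$, and refine each partition below by these pieces. By (17) and (18), it then remains to control the terms $V$ for incomparable pairs in the same part.

Let the smallest block containing $X$ be an $I$-block. Since $r=O(u_I)$, we have $u_I\ge\varepsilon r$. Let $J\ge I$ be the largest index such that $u_J\ge\varepsilon r$ and some member of $X$ has depth at least $J$. Put $M=J-I$. By the choice of $J$,

$$\text{if some member of $X$ has depth greater than $J$, then }u_J=O(\varepsilon r). \tag{19}$$

Suppose first that $M\le\varepsilon^{-2}$. Group the elements of depth at most $J$ by their words, and the remaining elements by their $J$-blocks. There are $O(b^M)$ groups. Each is a chain or, by (19), has diameter $O(\varepsilon r)$. This settles the case.

Suppose now that $M>\varepsilon^{-2}$. We claim that

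$$M\beta_J=O(r^2). \tag{20}$$

Take $x\in X$ of depth at least $J$, and take $y\in X$ outside the $(I+1)$-block containing $x$. If $x$ and $y$ are incomparable, then (16), (17) and (13) give

$$r^2=\Omega\Big(\sum_{I<i<J}\beta_i\Big)=\Omega(M\beta_J).$$

If they are comparable, then one of the two chains of that $(I+1)$-block lies between them. So $r\ge|H(x)-H(y)|=\Omega(u_I)$, and (20) again follows from (13).

Let $g=\lceil\varepsilon^2M\rceil$. For $x\in X$, let $j=j(x)$ be the largest of $I,I+g,I+2g,\dots$ not exceeding $\min\{d(x),J\}$. Group the elements of $X$ by the value of $j$ and by the first $\max\{I,j-g\}$ letters of their words.

Consider two incomparable elements of one group. In the bounds (16) for the terms $V$ of (17), at most $2g$ of the $\beta_i$ have $i\le J$. These contribute $O(g\beta_J)=O(\varepsilon^2r^2)$, by (20). Those with $i>J$ also contribute $O(\varepsilon^2r^2)$, by (19) and (13). So the parts have the required diameter.

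Finally we count the groups. There are $O(\varepsilon^{-2})$ values of $j$, and the first $I$ letters are the same throughout $X$. Fix $j$. Since $u_j\ge\varepsilon r$, (15) leaves $O(1/\varepsilon)$ possibilities for the entire sequence $(v_i:i^*<j)$.

Every other relevant position $i$ satisfies $I<i\le j-g$ and $i^*\ge j$. Thus $i^*-i\ge g$, so $i$ is divisible by the least power of $2$ that is at least $g/2$. There are at most $2M/g+1=O(\varepsilon^{-2})$ such positions. Hence the number of groups is at most $b^{O(\varepsilon^{-2})}$, as required. ∎

In Theorem 1.4 the value of $k$ grows with $C$. We do not know whether the statement of Conjecture 1.1 holds for the single value $k=3$.

## References

1. M. Aires, *Proof of the Kahn–Saks Conjecture*, arXiv:2609.30895.
2. M. Aires, S. H. Chan, I. Pak and G. Panova, *Breaking the infinite barrier in the 1/3–2/3 conjecture*, arXiv:2609.30888.
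3. M. Aires and J. Kahn, *Balancing extensions in posets of large width*, arXiv:2509.11549.
4. M. Aires and J. Kahn, *Variance vs. range for linear extensions, and balancing extensions in posets of bounded width*, arXiv:2510.26134.
5. B. Bollobás and I. Leader, *Products of unconditional bodies*, in Geometric Aspects of Functional Analysis, Birkhäuser, 1995, 13–24.
6. H. J. Brascamp and E. H. Lieb, *On extensions of the Brunn–Minkowski and Prékopa–Leindler theorems, including inequalities for log concave functions, and with an application to the diffusion equation*, J. Funct. Anal. 22 (1976), 366–389.
7. S. H. Chan and I. Pak, *Linear extensions of finite posets*, arXiv:2311.02743 (a general survey of the area).
8. C. M. Fortuin, P. W. Kasteleyn and J. Ginibre, *Correlation inequalities on some partially ordered sets*, Comm. Math. Phys. 22 (1971), 89–103.
9. J. Kahn and M. Saks, *Balancing poset extensions*, Order 1 (1984), 113–126.
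10. S. Karlin and Y. Rinott, *Classes of orderings of measures and related correlation inequalities I*, J. Multivariate Anal. 10 (1980), 467–498.
11. H. Knothe, *Contributions to the theory of convex bodies*, Michigan Math. J. 4 (1957), 39–52.
12. J. Komlós, *A strange pigeon-hole principle*, Order 7 (1990), 107–113.
13. L. Lovász and S. Vempala, *The geometry of logconcave functions and sampling algorithms*, Random Structures Algorithms 30 (2007), 307–358.
14. C. M. Newman, *Normal fluctuations and the FKG inequalities*, Comm. Math. Phys. 74 (1980), 119–128.
15. L. A. Shepp, *The XYZ conjecture and the FKG inequality*, Ann. Probab. 10 (1982), 824–827.
16. R. P. Stanley, *Two poset polytopes*, Discrete Comput. Geom. 1 (1986), 9–23.
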